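# Infrared finiteness of $e^+e^-\to$ jets to all orders in the light front coherent state formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the light front QCD amplitudes for $e^+e^-$ annihilation into any number of partons are infrared (IR) finite at every order in the strong coupling $g$ in a suitable coherent state basis. Only an ultraviolet cutoff on the energy transferred at a vertex is retained. The asymptotic Hamiltonian is constructed recursively, transfers energies below an arbitrary resolution $\Delta$, and has the usual form at first order. Soft, collinear and small-$k^+$ divergences all cancel. The amplitudes of order $g^n$ converge in the Fock space norm with error $\mathcal O(\epsilon+\delta^{1/2}|\ln\delta|^n)$, where $\epsilon$ is the adiabatic parameter and $\delta$ the cutoff on $k^+$. We also show that restricting the bare vertices to energy transfers below $\Delta$ is not enough, since it leaves a phase proportional to $\delta^{-1/2}$ at $\mathcal O(g^2)$.

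**Keywords:** infrared divergences, coherent states, light front QCD, similarity transformation

## I. Introduction

Amplitudes with massless quarks and gluons in the final state are infrared (IR) divergent in the Fock basis. The usual remedy applies to cross sections, where virtual corrections are combined with unresolved real emission. The method of Kulish and Faddeev [1], which grew out of the work of Chung [2], acts on the amplitude itself. It replaces Fock states by coherent states, generated by the part of the interaction that persists at large times.

In equal-time QCD, soft divergences were treated along these lines in Refs. [3–5] and collinear ones in Refs. [6,7]. Forde and Signer [8] obtained finite amplitudes for $e^+e^-\to2$ jets at next-to-leading order. Hannesdottir and Schwartz [9] took the asymptotic Hamiltonian from soft-collinear effective theory. Their all-order argument rests on factorization.

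The light front version of the method is due to Misra [10], and it was applied to all orders to the electron self-energy in Ref. [11]. In light front QCD (LFQCD), Bhamre and Misra [12] showed that the 'true' IR divergences cancel in $e^+e^-\to q\bar q$ at $\mathcal O(g^2)$, and named an all-order proof as a goal. Bhamre, Gogia and Misra [13] then treated $e^+e^-\to q\bar qg$ at $\mathcal O(g^3)$. An all-order proof must also deal with the singularities of the light cone gauge at small $k^+$. Their cancellation in color singlets is known for the second-order effective Hamiltonian, from the work of Perry [14] and, in all Fock sectors, of Serafin, Gustin and Love [15]. We know of no corresponding result at all orders.

In this work we prove IR finiteness for every order and every multiplicity, including the small-$k^+$ singularities, at fixed ultraviolet cutoff. No factorization theorem is assumed. The dressing is a time-dependent similarity transformation, an idea that goes back to Dyson and to Głazek, Wilson and Wegner [16,17]. We implement it with a smooth time filter of the kind used in quasi-adiabatic continuation [18]. The transformation removes the small energy denominators. The main new ingredient is an estimate showing that what remains is finite at all orders.

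In Sec. II we write the Hamiltonian in terms of a single three-line operator. In Sec. III we construct the coherent states and compare them with those of Refs. [12,13]. Section IV contains the proof of finiteness, and Sec. V a summary. Appendix A evaluates the divergence left by the uncorrected asymptotic Hamiltonian.

## II. Light Front QCD Hamiltonian

We write $t=x^+$, $d^3k=dk^+d^2\mathbf k_\perp$ and $k^-=(\mathbf k_\perp^2+m^2)/2k^+$, with $m=0$ for gluons. The quark mass may be zero. In the gauge $A^+=0$, the Hamiltonian has the two-component form [19]

$$
H=\int dx^-d^2\mathbf x_\perp\Big[\tfrac12(F_a^{+-})^2+\tfrac12(F_a^{12})^2+\eta^\dagger\frac1{2i\partial^+}\eta\Big],\tag{1}
$$

where

$$
F_a^{+-}=\partial_jA_a^j+g\frac1{\partial^+}\rho_a,\qquad
\eta=\big[\boldsymbol\sigma_\perp\!\cdot(i\boldsymbol\partial_\perp+g\mathbf A_\perp)+im\big]\xi .
$$

Here $\xi$ is the dynamical quark field and $\rho_a$ is the color charge density of quarks and gluons. Convention-dependent signs play no role below.

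For a field $X$, let $X(q)$ be the Fourier component that lowers the total momentum by $q$, with $q^+>0$. Let $O_\alpha(q)$ run over the components of $F^{+-}(q)$, $F^{12}(q)$, $\eta(q)/\sqrt{2q^+}$ and $\eta^\dagger(q)/\sqrt{2q^+}$. We order Eq. (1) as

$$
H=\sum_\alpha\int_{q^+>0}d^3q\;O_\alpha(q)^\dagger O_\alpha(q).\tag{2}
$$

It is convenient to regard $(\alpha,q)$ as the labels of an *auxiliary quantum*. We assign it the free energy of a gluon in the first two cases and of a quark in the last two. Each $O_\alpha$ has a linear and a bilinear part. Hence $\psi\mapsto O_\alpha(q)\psi$ is a map $\mathsf L+g\mathsf B$ from Fock space to the states with one auxiliary quantum, and

$$
H_0=\mathsf L^\dagger\mathsf L,\qquad H_{\rm int}=gV^{(1)}+g^2V^{(2)},\qquad
V^{(1)}=\mathsf L^\dagger\mathsf B+\mathsf B^\dagger\mathsf L,\qquad V^{(2)}=\mathsf B^\dagger\mathsf B .\tag{3}
$$

These terms contain all the cubic, quartic and instantaneous vertices of LFQCD. The ordering differs from normal ordering only by the one-body self-induced inertias. It gives $H_{\rm int}|0\rangle=0$.

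The operator $\mathsf L$ turns a parton into an auxiliary quantum of the same momentum, with a kernel linear in $(\mathbf q_\perp,m)/\sqrt{2q^+}$. The operator $\mathsf B$ either splits a parton into a parton and an auxiliary quantum, or merges two partons into an auxiliary quantum. We call such a vertex, or its adjoint, a *node*. It has one parent line and two daughter lines.

Let $x,x'$ be the plus momenta of the two partons at a node and $y$ that of the auxiliary quantum. Up to constant spin and color matrices, the kernels are

$$
b=\frac1y\ \ (F^{+-},\text{ quarks}),\qquad
\frac{x\pm x'}{2y\sqrt{xx'}}\ \ (F^{+-},\text{ gluons}),\qquad
\frac1{\sqrt{xx'}}\ \ (F^{12}),\qquad
\frac1{\sqrt{y\,x_{\rm gluon}}}\ \ (\eta,\eta^\dagger).\tag{4}
$$

The upper sign applies when the auxiliary quantum is a daughter, and the lower when it is the parent.

Let $p$ be the plus momentum of the parent and $z\le p/2$ the smaller plus momentum of the two daughters. Call a node *eikonal* if it is of type $F^{+-}$ and the auxiliary quantum is the daughter carrying $z$. The product of the plus momenta of any two lines is at least $zp/2$. In a non-eikonal $F^{+-}$ node, $y\ge p/2$. Therefore

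$$
|b|\le \frac Cz\quad\text{(all nodes)},\qquad |b|\le \frac C{\sqrt{zp}}\quad\text{(non-eikonal nodes)}.\tag{5}
$$

A derivative with respect to a plus momentum costs at most a factor $C/z$.

We regulate the theory by multiplying each node with daughters $k_a,k_b$ by

$$
\chi(\omega/\Lambda)\,\vartheta(k_a^+/\delta)\,\vartheta(k_b^+/\delta),\qquad \omega=k_a^-+k_b^--(k_a+k_b)^- .\tag{6}
$$

Both functions are real and smooth. The function $\chi(u)$ equals 1 for $|u|\le\frac12$ and 0 for $|u|\ge1$. The function $\vartheta(u)$ equals 0 for $u\le1$ and 1 for $u\ge2$. Instantaneous vertices are thus regulated as pairs of cubic ones, as in Ref. [15]. We also switch the coupling adiabatically, $g\to g\lambda(t)$ with $\lambda(t)=e^{-\epsilon|t|}$. The IR regulators $\delta$ and $\epsilon$ will be removed, while $\Lambda$ stays fixed.

To lowest order in $e$, the lepton wave packets act as a classical photon field $h(t)\varphi^\mu(P)$ with $\varphi^+=0$. We take $h$ rapidly decreasing, and $\varphi$ smooth with compact support in $P^+>0$. Units are chosen so that $P^+\le1$ on this support. Inserting the transverse field in $\eta$ and coupling $\varphi^-$ to $\xi^\dagger\xi$ gives

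$$
V_{em}(t)|0\rangle=e\,h(t)\,e^{iH_0t}\Big[\Phi_\parallel+(\mathsf L+g\lambda(t)\mathsf B)^\dagger\Phi_\perp\Big].\tag{7}
$$

The *seed* $\Phi_\parallel$ is a $q\bar q$ state with wave function $\varphi^-(k_1+k_2)$. The seed $\Phi_\perp$ contains a quark or antiquark $k$ and an auxiliary quantum $q$, with wave function $\varphi_\perp(k+q)/\sqrt{2q^+}$. Constant matrices are again omitted. Both seeds are color singlets, and both carry the factor (6), with the photon as a massless parent.

## III. IR divergences in LFQCD and the coherent state formalism

In the terminology of Ref. [12], the 'true' IR divergences come from soft and collinear configurations. The 'spurious' ones have $k^+\to0$ with $k^-\to\infty$ and are ultraviolet in nature. The cutoff $\Lambda$ excludes the latter and leaves the former untouched. It also leaves a third region, in which $k^+\to0$ and $\mathbf k_\perp\to0$ at finite $k^-$. We keep this region.

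### A. Coherent state formalism

Let $U(t,t')$ and $U_\Delta(t,t')$ be the interaction-picture evolution operators of $H_{\rm int}(t)$ and of an asymptotic interaction $H_\Delta(t)$. The outgoing coherent state associated with a Fock state $f$ is $\langle f:{\rm coh}|=\langle f|U_\Delta(0,\infty)$. Since the vacuum does not evolve, the amplitude for producing this state is $-ie\langle f|\Psi\rangle$, where

$$
\Psi=U_\Delta(0,\infty)\,\frac1e\int dt\;U(\infty,t)V_{em}(t)|0\rangle=\sum_{n\ge0}g^n\,\Psi_n^{\delta,\epsilon}.\tag{8}
$$

The single vector $\Psi$ contains the amplitudes of all multiplicities.

We require that $H_\Delta(t)$ be independent of the process and contain no frequencies above a resolution $\Delta$. For $\epsilon\to0$ it then connects only states whose free energies differ by at most $\Delta$. Since $\Delta$ is arbitrarily small, this rules out the trivial choice $H_\Delta=H_{\rm int}$.

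Let $\Theta_\Delta(E)$ be a smooth, real, even function, equal to 1 for $|E|\le\Delta/2$ and to 0 for $|E|\ge\Delta$. Write $\Theta_\Delta(E)=\int dt\,F(t)e^{iEt}$. Then $F$ is real, even and rapidly decreasing, and convolution with $F$ removes the frequencies above $\Delta$. The prescription of Refs. [12,13], with the step function smoothed, is $H_\Delta=F*H_{\rm int}$. We call it the *vertex-wise* prescription.

### B. Construction of the coherent states to all orders

Define $\kappa(t)=\int_t^\infty F$ for $t>0$ and $\kappa(t)=-\int_{-\infty}^tF$ for $t<0$. This function is bounded and rapidly decreasing, and it has a unit jump at the origin. Hence, for any bounded continuous $X(t)$,

$$
\frac d{dt}(\kappa*X)=X-F*X .\tag{9}
$$

We look for a unitary operator $R(t)=e^{iG(t)}$, with $G=\sum_{n\ge1}g^nG_n$, such that

$$
H_\Delta\equiv RH_{\rm int}R^\dagger+i\dot RR^\dagger
=\sum_{r\ge0}\frac{(i\,{\rm ad}\,G)^r}{r!}H_{\rm int}-\sum_{r\ge0}\frac{(i\,{\rm ad}\,G)^r}{(r+1)!}\dot G\tag{10}
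$$

has no frequencies above $\Delta$. The coefficient of $g^n$ in Eq. (10) has the form $Y_n=X_n-\dot G_n$, where $X_n$ is Hermitian and involves only $G_1,\dots,G_{n-1}$. By Eq. (9), the recursion

$$
G_n=\kappa*X_n,\qquad Y_n=F*X_n\tag{11}
$$

solves the problem at every order, and $H_\Delta=\sum_ng^nY_n$.

By induction, each of $X_n$, $Y_n$, $G_n$ and $\dot G_n=X_n-Y_n$ is a finite sum of terms

$$
\int d\sigma(u_1,\dots,u_r)\;V^{(a_1)}(t+u_1)\cdots V^{(a_r)}(t+u_r),\qquad a_1+\dots+a_r=n .\tag{12}
$$

Here $V^{(a)}(t)=\lambda(t)^ae^{iH_0t}V^{(a)}e^{-iH_0t}$. The measure $\sigma$ is independent of $t$, $\delta$ and $\epsilon$, and all its absolute moments are finite. Indeed, this form is preserved by products and by convolution with $F$ or $\kappa$.

At fixed $\delta$, the $V^{(a)}$ are bounded on the states reached at any given order, as Lemma 1 below shows. For $\epsilon>0$, it follows that $Y_n(t)$ is integrable and that $G_n(t)\to0$ as $t\to\infty$. Equation (10) implies $U_\Delta(t,t')=R(t)U(t,t')R(t')^\dagger$. Taking $t'\to\infty$ gives the exact relation

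$$
U_\Delta(0,\infty)\,U(\infty,0)=R(0),\qquad
\Psi=R(0)\,\frac1e\int dt\;U(0,t)V_{em}(t)|0\rangle .\tag{13}
$$

Every time integral on the right carries a rapidly decreasing weight. The vanishing energy denominators of the Fock amplitude have therefore canceled against those of the coherent state. The momentum integrals are still singular at small $k^+$, and Sec. IV deals with them.

### C. The asymptotic region

Let $E_{ab}=E_a-E_b$ be a difference of free energies and $\Theta_{ab}=\Theta_\Delta(E_{ab})$. For $\epsilon\to0$, the first order of Eq. (11) reads

$$
(Y_1)_{ab}=\Theta_{ab}V^{(1)}_{ab},\qquad (iG_1)_{ab}=\frac{1-\Theta_{ab}}{E_{ab}}V^{(1)}_{ab}.\tag{14}
$$

This is the vertex-wise prescription, with the subtraction found in Ref. [12]. The tree amplitude for emitting a resolved gluon is unchanged.

At second order, $X_2=V^{(2)}+\frac i2[G_1,V^{(1)}+Y_1]$, so that

$$
(Y_2)_{ab}=\Theta_{ab}V^{(2)}_{ab}+\frac{\Theta_{ab}}2\sum_cV^{(1)}_{ac}V^{(1)}_{cb}
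\left[\frac{(1-\Theta_{ac})(1+\Theta_{cb})}{E_{ac}}-\frac{(1+\Theta_{ac})(1-\Theta_{cb})}{E_{cb}}\right].\tag{15}
$$

The vertex-wise prescription keeps only the first term. The second term describes pairs of vertices that transfer little energy together, although they need not do so separately.

The second term cannot be dropped. Take $m=0$ and $\Delta<\Lambda/2$. Let $\Psi'$ be the amplitude obtained by omitting from Eq. (15) the exchange of a gluon between quark and antiquark. We keep the self-energy part, whose omission would give a further divergence. Let the final pair have momenta $p_3,p_4$ with $\mathbf v_3\ne\mathbf v_4$, where $\mathbf v=\mathbf p_\perp/p^+$. Appendix A shows that, after $\epsilon\to0$,

$$
\Psi_2'-\Psi_2=-\frac{i\sqrt2\,C_F\,c_\vartheta}{4\pi^2|\mathbf v_3-\mathbf v_4|\sqrt\delta}\int_0^\infty\frac{d\omega}{\sqrt\omega}\,w(\omega)\;\Psi_0+\mathcal O(\ln\delta).\tag{16}
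$$

Here $w(\omega)=\chi^2(\omega/\Lambda)[1-\Theta_\Delta^2(\omega)]$ and $c_\vartheta=\int_0^\infty\vartheta^2(u)u^{-3/2}du$. We take $0\le\Theta_\Delta\le1$, so the coefficient is nonzero. We prove below that $\Psi_2$ is finite. Hence $\Psi_2'$ has a power-divergent phase.

The vertex-wise prescription subtracts the instantaneous exchange near the $q\bar q$ energy shell. It does not subtract the exchange of a transverse gluon with $k^->\Delta$, which normally cancels the $1/k^{+2}$ singularity of the instantaneous term. The divergence lies in the third region described above, so it does not contradict the statements of Refs. [12,13] about true divergences.

## IV. Cancellation of IR divergences to all orders

We now establish the following result.

**Theorem.** *Fix $\Lambda$, $\Delta$ and the lepton wave packets, and define the coherent states by Eq. (11). For every $n$ there is a Fock space vector $\Psi_n$, with at most $n+2$ partons, such that for $0<\delta\le\frac12$ and $\epsilon>0$*

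$$
\big\|\Psi_n^{\delta,\epsilon}-\Psi_n\big\|\le C_n\big(\epsilon+\delta^{1/2}|\ln\delta|^n\big).\tag{17}
$$

*The constant $C_n$ is uniform for quark masses in any interval $0\le m\le m_0$.*

The proof divides the plus momenta into shells. A node in any one shell is a bounded operator, which by itself would allow logarithmic divergences. However, a node much softer than all the quanta already present sees only their total color charge, and this is zero.

Below, $C$ may depend on the order and on the fixed data. It does not depend on $\delta$, $\epsilon$, $m$, the times or the shells.

### A. Shells and norms

A node changes the number of quanta by one and the free energy by at most $\Lambda$. At a given order, the number of quanta is therefore bounded, and every line has $k^-\le C$. Writing $\partial_+=\partial/\partial k^+$ and $\partial_\perp=\partial/\partial\mathbf k_\perp$, we have

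$$
|\mathbf k_\perp|\le C\sqrt{k^+},\qquad|\partial_+k^-|\le \frac C{k^+},\qquad|\partial_\perp k^-|\le \frac C{\sqrt{k^+}}.\tag{18}
$$

In particular, the momenta with $k^+\le4s$ fill a volume at most $Cs^2$.

Denote by $\mathsf B^\delta$ the node operator with cutoff $\delta$. It vanishes on our states for $\delta=1$. Choose a decreasing sequence of scales from 1 to $\delta$ with successive ratios at most 2. Then $\mathsf B^\delta$ is a sum of shell operators

$$
\mathsf B_s=\mathsf B^{s}-\mathsf B^{s'},\qquad s<s'\le2s .
$$

In $\mathsf B_s$ the softer daughter has $s\le z\le4s$. We decompose the seeds in the same way.

Call $s\,\partial_+$ and $s^{1/2}\partial_\perp$ the *derivatives at scale $s$*. By Eqs. (5), (6) and (18), the kernel $b_s$ of $\mathsf B_s$ and its first derivatives at scale $s$ are bounded by

$$
C/s\quad\text{(all nodes)},\qquad C/\sqrt{sp}\quad\text{(non-eikonal nodes)}.\tag{19}
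$$

All wave functions below are smooth and compactly supported, and are extended by zero to $k^+\le0$. We say that $\Phi$ has *scale* $\mu$ if all its quanta, including any auxiliary one, have $k^+\ge\mu$. We use the norm

$$
\|\Phi\|_\mu=\|\Phi\|+\mu\|\partial_+\Phi\|+\mu^{1/2}\|\partial_\perp\Phi\|,\tag{20}
$$

in which the derivative terms are summed over all quanta. Clearly $\|\Phi\|_\nu\le\|\Phi\|_\mu$ for $\nu\le\mu$.

The shell $\Phi_s$ of a seed has scale $s$. Its wave function and its derivatives at scale $s$ are at most $Cs^{-1/2}$, and its support has volume at most $Cs^2$. Hence

$$
\|\Phi_s\|_s\le Cs^{1/2}.\tag{21}
$$

### B. Contribution of a single vertex

**Lemma 1.** *Let $\Phi$ have scale $\mu$, and put $\nu=\min(\mu,s)$.*

*(a) The operators $\mathsf L$ and $\mathsf L^\dagger$ preserve the scale and increase $\|\cdot\|_\mu$ by at most a factor $C$. The same holds for $e^{-iH_0\tau}$, with a factor $C(1+|\tau|)$.*

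*(b) The operators $\mathsf B_s$ and $\mathsf B_s^\dagger$ map $\Phi$ to a state of scale $\nu$ whose norm $\|\cdot\|_\nu$ is at most $C\|\Phi\|_\mu$.*

*Proof.* The operators in (a) do not change any momentum. By Eq. (18), their kernels and the derivatives of these kernels at scale $\mu$ obey the stated bounds.

For (b), let $k$ be the momentum of the softer daughter and $k_p$ that of the parent. Equation (19) and the volume bound give

$$
\sup_{k_p}\int d^3k\;|b_s(k,k_p-k)|^2\le C\,s^2s^{-2}=C .\tag{22}
$$

A splitting acts as $\psi(k_p)\mapsto b_s(k,k_p-k)\psi(k_p)$, so it is bounded by Eq. (22). A merging acts as $\psi(k,k')\mapsto\int d^3k\,b_s(k,k_p-k)\psi(k,k_p-k)$, and is bounded by Eq. (22) and the Schwarz inequality. The choice of participating quanta and the (anti)symmetrization cost a factor that depends only on their number.

A derivative of the new wave function falls either on $b_s$ or on $\Phi$. Since $\nu\le s$, the derivatives of $b_s$ at scale $\nu$ obey Eq. (19). The same estimate therefore applies to them. ∎

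### C. Contribution of a soft vertex acting on a color singlet

**Lemma 2.** *In Lemma 1(b), the bound improves to $C(\nu/\mu)^{1/2}\|\Phi\|_\mu$. This holds for $\mathsf B_s^\dagger$ on any $\Phi$, and for $\mathsf B_s$ if $\Phi$ is a color singlet.*

*Proof.* For $s>\mu/16$ the claim follows from Lemma 1. Let $s\le\mu/16$, so that $\nu=s$.

No quantum of $\Phi$ can be the softer daughter, so all mergings vanish. In a splitting, the parent has $p\ge\mu$. For a non-eikonal node, the bound (19) is then $C(s/\mu)^{1/2}/s$, and the proof of Lemma 1 yields the extra factor $(s/\mu)^{1/2}$. This settles $\mathsf B_s^\dagger$, whose eikonal nodes are all mergings.

There remains the eikonal splitting in $\mathsf B_s$. It comes from the color charge density and preserves helicities. Up to a constant, it produces the wave function

$$
\sum_i\beta_i(q,k_i)\,T_i^a\,\Phi(k_1,\dots,k_i+q,\dots,k_N),\qquad
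\beta_i=\frac{r_i}{q^+}\,\chi\!\left(\frac{\omega_i}\Lambda\right)\left[\vartheta\!\left(\frac{q^+}s\right)-\vartheta\!\left(\frac{q^+}{s'}\right)\right].\tag{23}
$$

Here $T_i^a$ is the color generator of parton $i$, and $\omega_i=q^-+k_i^--(k_i+q)^-$. For a quark or antiquark $r_i=1$, while for a gluon

$$
r_i=\frac{2k_i^++q^+}{2\sqrt{k_i^+(k_i^++q^+)}} .
$$

The factors $\vartheta$ of the other daughter equal 1, because $k_i^+\ge3\mu/4\ge12s$.

Let $\beta(q)$ be obtained from $\beta_i$ by setting $r_i=1$ and $\omega_i=q^-$. It is the same for all partons. On the support of $\beta$ or $\beta_i$, we have $q^+\le4s$ and $|\mathbf q_\perp|\le Cs^{1/2}$. By Eq. (18), the quantities $r_i-1$ and $\omega_i-q^-$, together with their derivatives at scale $s$, are $\mathcal O((s/\mu)^{1/2})$. Hence $\beta_i-\beta$ and its derivatives at scale $s$ are bounded by $C(s/\mu)^{1/2}/s$. This part is estimated like a non-eikonal node.

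In the remaining part we use the singlet condition $\sum_iT_i^a\Phi=0$ to write

$$
\beta(q)\sum_iT_i^a\big[\Phi(\dots,k_i+q,\dots)-\Phi(\dots,k_i,\dots)\big].\tag{24}
$$

At fixed $q$, the norm of each bracket is at most

$$
q^+\|\partial_+\Phi\|+|\mathbf q_\perp|\,\|\partial_\perp\Phi\|\le C(s/\mu)^{1/2}\|\Phi\|_\mu .
$$

Since $\int d^3q\,|\beta|^2\le C$, the norm of (24) obeys the required bound.

Finally, apply a derivative at scale $s$ to (24). If it falls on $\beta$, the same argument holds. If it falls on $\Phi$, it gives $s\|\partial_+\Phi\|$ or $s^{1/2}\|\partial_\perp\Phi\|$. Both are at most $(s/\mu)^{1/2}\|\Phi\|_\mu$. ∎

### D. Sum over all contributions

Insert Eqs. (7) and (12) and the Dyson series for $U(0,t)$ into Eq. (13), and decompose all nodes and seeds into shells. Then $\Psi_n^{\delta,\epsilon}$ is a finite sum of time integrals of *chains*. A chain starts with a seed $\Phi_s$ and applies to it operators $\mathsf L$, $\mathsf L^\dagger$, $e^{-iH_0\tau}$ and at most $n$ shell nodes. Each $\tau$ is a linear combination of the integration times. The measure of the time integrals has finite absolute moments and does not depend on $\delta$ or $\epsilon$.

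The blocks $\mathsf L^\dagger\mathsf B_s$, $\mathsf B_s^\dagger\mathsf L$ and $\mathsf B_{s_1}^\dagger\mathsf B_{s_2}$ commute with the total color charge, as does $H_0$. The states $\Phi_\parallel$, $\mathsf L^\dagger\Phi_\perp$ and $\mathsf B_s^\dagger\Phi_\perp$ are singlets, shell by shell. Thus $\mathsf B_s$ always acts on a singlet, and Lemma 2 applies at every node.

Follow the quantity $\mu^{-1/2}\|\Phi\|_\mu$ along a chain, with $\mu$ the smallest shell scale met so far. It is initially bounded, by Eq. (21). By Lemmas 1 and 2, each step multiplies it by at most $C$ or $C(1+|\tau|)$. A chain whose smallest shell is $s$ therefore satisfies

$$
\|\text{chain}\|\le C\,s^{1/2}\prod_j(1+|\tau_j|).\tag{25}
$$

The polynomial in the times is integrable against the measure.

To compare two cutoffs $\delta'<\delta$, choose a sequence of scales that contains $\delta$, ends at $\delta'$, and has ratio 2 except at its first and last steps. The chains whose shells are all at or above $\delta$ are common to the two amplitudes. For a given smallest shell $s$, there are at most $(n+1)(2+\log_2s^{-1})^n$ assignments of shells. Hence

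$$
\big\|\Psi_n^{\delta',\epsilon}-\Psi_n^{\delta,\epsilon}\big\|\le C\sum_{s<\delta}s^{1/2}\big(2+\log_2s^{-1}\big)^n\le C\,\delta^{1/2}|\ln\delta|^n ,\tag{26}
$$

uniformly in $\epsilon$.

The parameter $\epsilon$ enters a chain only through a product of at most $n$ factors $\lambda(t_j)$. This product differs from 1 by at most $\epsilon\sum_j|t_j|$. Define $\Psi_n^{\delta,0}$ by replacing it with 1. The sum in Eq. (26) remains bounded when extended over all shells, so

$$
\big\|\Psi_n^{\delta,\epsilon}-\Psi_n^{\delta,0}\big\|\le C\epsilon\tag{27}
$$

uniformly in $\delta$. Equation (26) also holds for $\Psi_n^{\delta,0}$, which therefore converges to a vector $\Psi_n$. Equations (26) and (27) give Eq. (17), and the theorem is proved. ∎

### E. Consequences

*Exclusive rates.* Each $N$-parton amplitude converges in $L^2$ over the whole phase space, including its soft and collinear boundaries. The rate into any region of $N$-parton coherent states is thus finite by itself at every order. No cancellation between different multiplicities is needed. Along $\delta=\epsilon=2^{-j}$ the errors are summable, so the amplitudes also converge at almost every set of final momenta.

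*Total rate.* The operator $U_\Delta(0,\infty)$ is unitary at finite $\delta$ and $\epsilon$. Hence $\|\Psi\|^2$ is independent of $\Delta$ and equals the total rate in the Fock basis, order by order. By the theorem, this equality survives the removal of the regulators.

*Massless limit.* Each chain is continuous in $m$, and Eq. (25) is uniform in $m$. By dominated convergence, $\Psi_n$ is continuous at $m=0$. There are no mass singularities.

*Counterterms.* The proof bounds each chain separately. One may therefore add, at any higher order in $g$, multiples of $V^{(1)}$ and $V^{(2)}$. One may also add color-independent one-body terms with kernels $1$, $k^-$ or $m^2/k^+$, since these obey Lemma 1(a).

*Effective Hamiltonian.* The same argument applies to chains that start from any smooth singlet wave packet with compact support in $k^+>0$. For $\epsilon\to0$, Eq. (10) becomes the similarity transformation $H_0+H_\Delta=RHR^\dagger$. Every order of this effective Hamiltonian thus has a limit on such packets as $\delta\to0$. At fixed ultraviolet cutoff, this extends the second-order singlet cancellation of Refs. [14,15] to all orders.

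## V. Summary and Outlook

We have constructed an asymptotic Hamiltonian for LFQCD at all orders and proved that its coherent states give IR-finite amplitudes for $e^+e^-$ annihilation into any number of partons. The small energy denominators cancel through the exact identity (13). The remaining small-$k^+$ singularities cancel because the photon creates a color singlet. The construction agrees with that of Refs. [12,13] at first order. At second order it contains an additional term, without which the amplitude diverges.

The result holds order by order and at fixed $\Lambda$ and $\Delta$. We have not addressed the convergence of the series or the ultraviolet renormalization needed to remove $\Lambda$. Our $H_\Delta$ contains all nearly energy-conserving interactions, including wide-angle rescattering, as the vertex-wise prescription does for the four-point vertices. It therefore describes production by a colorless source, and does not define a hard parton-parton S-matrix in the sense of Ref. [9]. A natural next step is to show that jet observables computed from $\Psi$ agree with the conventional ones up to powers of $\Delta$, which we have not proved.

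## Appendix A: The divergence left by the vertex-wise prescription

Let $K$ be the quark-antiquark exchange part of the second term in Eq. (15). Omitting it changes $U_\Delta(0,\infty)$ by $-ig^2\int_0^\infty dt\,K(t)$ at second order. Write $a=(p_3,p_4)$ for the final pair and $b=(p_3+q,\,p_4-q)$ for the intermediate pair, where $q^+$ has either sign. For $\epsilon\to0$,

$$
(\Psi_2'-\Psi_2)(a)=\int d^3q\;\frac{K_{ab}\,\Psi_0(b)}{E_{ab}+i0}.\tag{A1}
$$

Consider a shell $|q^+|\sim s\ll1$. The cutoff $\chi$ enforces $|\mathbf q_\perp|\le Cs^{1/2}$. Put $\omega=\mathbf q_\perp^2/2|q^+|$ and $\mathbf u=\mathbf v_3-\mathbf v_4$. Then

$$
E_{ac}=-\omega+\mathcal O(s^{1/2}),\qquad E_{cb}=\omega+\mathcal O(s^{1/2}),\qquad E_{ab}=-\mathbf q_\perp\!\cdot\mathbf u+\mathcal O(s).
$$

In particular, $\Theta_{ab}=1$ for small $s$.

The leading emission vertex comes from the eikonal node in $\mathsf L^\dagger\mathsf B$. Up to a phase and the cutoffs, it is $(2\pi)^{-3/2}T^a\,\mathbf q_\perp/(|q^+|\sqrt{2|q^+|})$. Summing over polarizations and using $T_3\cdot T_4=-C_F$ in Eq. (15), we find at leading power

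$$
K_{ab}=\frac{C_F}{(2\pi)^3}\,\frac{\vartheta^2(|q^+|/\delta)}{q^{+2}}\;w(\omega).\tag{A2}
$$

To control the corrections, rescale $q^+$ by $s$ and $\mathbf q_\perp$ by $s^{1/2}$. The numerator of Eq. (A1), including the measure, becomes a smooth function of the rescaled variables and of $s^{1/2}$, with compact support in the former. The function $E_{ab}/s^{1/2}$ is also smooth, and its gradient does not vanish because $\mathbf u\ne0$. Each shell therefore contributes its leading term, of order $s^{-1/2}$, plus $\mathcal O(1)$. The corrections sum to $\mathcal O(\ln\delta)$.

Away from $q^+=0$, the only singularities are the simple pole and the end points at which an intermediate quark or antiquark has small plus momentum $s$. The pole is nondegenerate since the final pair is not collinear. At an end point, the numerator is $\mathcal O(s^{-1})$ on a volume $\mathcal O(s^2)$. These regions have a finite limit.

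In the leading term, $\Psi_0(b)=\Psi_0(a)$, and the principal value is odd in $\mathbf q_\perp$ and vanishes. The pole gives

$$
\int d^2\mathbf q_\perp\,\frac{w(\omega)}{-\mathbf q_\perp\!\cdot\mathbf u+i0}=-\frac{i\pi\sqrt{2|q^+|}}{|\mathbf u|}\int_0^\infty\frac{d\omega}{\sqrt\omega}\,w(\omega).\tag{A3}
$$

The remaining integral, over both signs of $q^+$, is

$$
2\sqrt2\int dq^+\,\vartheta^2(q^+/\delta)\,(q^+)^{-3/2}=2\sqrt2\,c_\vartheta\,\delta^{-1/2}+\mathcal O(1).
$$

Combining this with Eqs. (A2) and (A3) gives Eq. (16).
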